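\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\def\R{{\mathbb R}}
\def\rn{{\mathbb R^n}}
\def\N{{\mathbb N}}
\def\B{{\mathbb B^n}}
\def\cp{{\mathcal P}}
\def\ca{{\mathcal A}}
\def\ls{\lesssim}
\def\ii{{\mathrm i}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Sharp Boundedness Criteria for Variable Anisotropic Singular Integral Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}\small
\noindent{\bf Abstract.}
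Let $\Theta$ be a continuous ellipsoid cover of $\rn$ with shape exponents $a_6\le a_4$. Let $0<p\le1$, $\beta=1/p-1$, and $l=\lfloor\beta/a_6\rfloor$. We characterize the singular integral operators $T$ of order $s>\beta/a_6$ that are bounded on the Hardy space $H^p(\Theta)$. For $s>\max\{\beta,a_4l\}/a_6$ the criterion involves only the functions $T^*(x^\alpha)$, $|\alpha|\le l$, and it holds when they vanish. This threshold is exact: at or below it, vanishing moments of arbitrarily high order do not imply boundedness. For the Hardy space of an expansive matrix the exact threshold involves only the smallest eigenvalue, and above it $T$ is bounded if and only if $T^*$ annihilates an explicit space of polynomials. These results sharpen theorems of Bownik, Li, and Li and of Bownik.
\end{minipage}
\end{center}

\section{Introduction}

A Calder\'on-Zygmund operator $T$ acts on a Hardy space when its kernel is smooth enough and it preserves enough vanishing moments. For the isotropic spaces $H^p(\rn)$ of Fefferman and Stein \cite{fs}, one needs smoothness of order $s>n(1/p-1)$ and $T^*(x^\alpha)=0$ for $|\alpha|\le n(1/p-1)$, see \cite{mc}. Necessary and sufficient conditions were studied by Hart and Lu \cite{hl}, and for local Hardy spaces by Dafni, Lau, Picon, and Vasconcelos \cite{d1,d2}. On spaces of homogeneous type \cite{cw} there is a parallel theory for $p$ close to $1$.

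The whole range $0<p\le1$ is also available for parabolic dilations \cite{ct}, homogeneous groups \cite{fost}, and expansive matrices \cite{b}. Dekel, Petrushev, and Weissblat \cite{dpw} allowed the anisotropy to change with the point and the scale. Their spaces $H^p(\Theta)$ are built on the ellipsoid covers $\Theta$ of Dahmen, Dekel, and Petrushev \cite{ddp}. When the volume of an ellipsoid of $\Theta$ is multiplied by $2^r$, its axes grow by factors between $2^{a_6r}$ and $2^{a_4r}$, up to constants. Throughout the paper we write
\begin{equation}\label{param}
\beta:=\frac1p-1,\qquad l:=\Big\lfloor\frac{\beta}{a_6}\Big\rfloor,\qquad s_p:=\frac{\max\{\beta,\,a_4l\}}{a_6}.
\end{equation}

Bownik, Li, and Li \cite{bll} introduced variable anisotropic singular integral operators (VASIOs) of order $s$. They proved that these map $H^p(\Theta)$ to $L^p$ if $s>\beta/a_6$. Their main result \cite[Theorem 5.11]{bll} gives boundedness on $H^p(\Theta)$ provided that
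\begin{equation}\label{old}
s>\frac{a_4}{a_6}N_p\quad\text{and}\quad T^*(x^\alpha)=0\ \text{ for }|\alpha|\le N_p:=\Big\lfloor\frac{\max(1,a_4)n+1}{a_6p}\Big\rfloor+1.
\end{equation}
For an expansive matrix $A$, with $b=|\det A|$ and eigenvalues of modulus between $\lambda_-$ and $\lambda_+$, Bownik \cite[Theorem 9.8]{b} assumes vanishing moments and
\begin{equation}\label{oldA}
s>\beta\,\frac{\ln b}{\ln\lambda_-}\cdot\frac{\ln\lambda_+}{\ln\lambda_-}.
\end{equation}
Extensions to variable exponents appear in \cite{liu,wlwl}. The eccentricity of $A$ is still present in the improved molecular decomposition of Liu \cite{liu}.

One may hope that $s>\beta/a_6$, together with vanishing moments, is enough for boundedness on $H^p(\Theta)$. We show that this is true for every expansive matrix and false for general covers, and we find the correct statement.
\begin{itemize}
\item For $s>s_p$, boundedness is equivalent to a summability condition on the oscillations of $T^*(x^\alpha)$, $|\alpha|\le l$ (Theorem \ref{main}). In particular, \eqref{old} can be replaced by $s>s_p$ and $T^*(x^\alpha)=0$ for $|\alpha|\le l$.
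\item The number $s_p$ is optimal for all $n$, $p<1$, $a_4$, and $a_6$, and the endpoint $s=s_p$ fails (Theorem \ref{sharp}).
\item For all $s>\beta/a_6$, boundedness is equivalent to a testing condition on truncated polynomials (Theorem \ref{local}). Convolution operators always satisfy it.
\item For expansive matrices the last factor in \eqref{oldA} can be deleted. Boundedness is then equivalent to $T^*=0$ on a space of polynomials determined by the spectrum of $A$ (Theorem \ref{matrix}). The resulting range of $s$ is optimal for each $A$.
\end{itemize}
For instance, let $n=2$, $a_6=1/3$, $a_4=2/3$, and $p=1/2$. Then \eqref{old} asks for $s>38$ and moments up to order $19$. The optimal hypothesis is $s>6$ with moments up to order $3$. For $A=\diag(2,4)$, which has the same exponents, \eqref{oldA} asks for $s>6$ and the optimal hypothesis is $s>3$.

The proofs rest on a two-sided estimate for the $H^p(\Theta)$ norm of a decaying function in terms of its moments over a growing chain of ellipsoids. One half adapts the telescoping argument of \cite[Lemma 9.3]{b} and \cite[Lemma 6.3]{bll}, which goes back to Taibleson and Weiss \cite{tw}; see also \cite{abr}. The idea of estimating moments through the maximal function, instead of requiring them to vanish, was used for local Hardy spaces in \cite{d1,d2}. The counterexample comes from a coordinate that grows slowly over many scales and then quickly. A moment created at a small scale can then be cancelled at scales so large that $H^p(\Theta)$ does not benefit from the cancellation.

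Sections \ref{s2} and \ref{s3} contain the background on covers and Hardy spaces. The two-sided estimate is proved in Section \ref{s4}. In Section \ref{s5} we define operators of real order and state the main results. Section \ref{s6} proves the criteria and Section \ref{s7} proves their sharpness.

We write $\B$ for the open unit ball and $\cp_d$ for the complex polynomials of degree at most $d$. The pairing $\langle f,g\rangle=\int fg$ is bilinear, and $T^*$ is the corresponding transpose. Constants in $\ls$ and $\sim$ may depend on the cover, on $p$ and $s$, and on fixed auxiliary functions, but not on the position or scale of an ellipsoid.

\section{Continuous Ellipsoid Covers}\label{s2}

\begin{definition}[\cite{ddp}]
A family $\Theta$ of ellipsoids $\theta_{x,t}=x+M_{x,t}(\B)$, $x\in\rn$, $t\in\R$, is a {\it cover} if there are positive constants $a_1,\dots,a_6$ such that $a_12^{-t}\le|\theta_{x,t}|\le a_22^{-t}$ and
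\begin{equation}\label{shape}
a_32^{-a_4r}\le\|M_{y,t+r}^{-1}M_{x,t}\|^{-1}\le\|M_{x,t}^{-1}M_{y,t+r}\|\le a_52^{-a_6r}
\end{equation}
whenever $r\ge0$ and $\theta_{x,t}\cap\theta_{y,t+r}\ne\emptyset$.
\end{definition}

Necessarily $a_6\le a_4$. By \cite[Theorem 2.2]{bll} every cover is equivalent to one for which $x\mapsto M_{x,t}$ is continuous, and we assume this continuity. We write $\lambda\theta$ for the concentric dilate of $\theta$. The following is a form of \cite[Lemma 2.5]{bll}.

\begin{lemma}\label{nest}
There is $\gamma\ge1$ such that $2\theta_{y,t'}\subset\theta_{x,t-\gamma}$ whenever $t\le t'$ and $\theta_{x,t}\cap\theta_{y,t'}\neq\emptyset$.
\end{lemma}

\begin{proof}
By \eqref{shape}, $2\theta_{y,t'}\subset(1+3a_5)\theta_{x,t}$. Choose $\gamma$ with $a_52^{-a_6\gamma}(1+3a_5)\le1$ and apply \eqref{shape} again.
\end{proof}

We fix $\gamma$. The {\it chain} starting at $(z,t)$ consists of
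\[
\theta_j:=\theta_{z,t-j\gamma},\qquad M_j:=M_{z,t-j\gamma},\qquad P_{j,\alpha}(x):=[M_j^{-1}(x-z)]^\alpha,\qquad j\ge0.
\]
Put $R_0:=\theta_0$ and $R_j:=\theta_j\setminus\theta_{j-1}$ for $j\ge1$. Since $2\theta_{j-1}\subset\theta_j$, the sets $R_j$ partition $\rn$ and $|R_j|\sim|\theta_j|\sim2^{j\gamma}|\theta_0|$. For $i\le j$ we have
\begin{equation}\label{chain}
\|M_j^{-1}M_i\|\ls2^{-(j-i)\gamma a_6},\qquad\|M_i^{-1}M_j\|\ls2^{(j-i)\gamma a_4}.
\end{equation}

\begin{example}\label{exA}
Let $A$ be a real matrix whose eigenvalues have modulus greater than $1$. Let $\lambda$ be the least such modulus and $b=|\det A|$. The matrices $M_{x,t}=A^{-\lfloor t/\log_2b\rfloor}$ define a cover $\Theta_A$, for which $a_6$ can be any positive number less than $\log_b\lambda$.
\end{example}

\section{Variable Anisotropic Hardy Spaces}\label{s3}

Let $0<p\le1$, let $N_p$ be as in \eqref{old}, and let $\widetilde N_p$ be the least integer greater than $(a_4N_p+1)/a_6$. For a tempered distribution $f$ put
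\[
M^\circ f(x):=\sup_{\varphi}\,\sup_{t\in\R}\ |\det M_{x,t}|^{-1}\big|\langle f,\varphi(M_{x,t}^{-1}(x-\cdot))\rangle\big|,
\]
where $\varphi$ runs over the Schwartz functions with $(1+|u|)^{\widetilde N_p}|\partial^\alpha\varphi(u)|\le1$ for $|\alpha|\le N_p$. The space $H^p(\Theta)$ of \cite{dpw} is defined by $\|f\|_{H^p}:=\|M^\circ f\|_p<\infty$. It is complete, and $\|f\|_p\ls\|f\|_{H^p}$ for $f\in L^2$. The space $H^p(\Theta_A)$ is the space $H^p_A$ of \cite{b}.

A {\it $(p,2,L)$-atom} is a function $a$ supported in some $\theta\in\Theta$, orthogonal to $\cp_L$, with $\|a\|_2\le|\theta|^{1/2-1/p}$. We use the following result from \cite[Section 4]{dpw} and \cite[Theorem 3.10, Lemma 4.7, Theorem 4.10]{bll}.

\begin{theorem}\label{atomic}
Let $L\ge N_p$ be an integer.
\begin{itemize}
\item[\rm(i)] Every $(p,2,L)$-atom satisfies $\|a\|_{H^p}\ls1$.
\item[\rm(ii)] The space $L^2\cap H^p(\Theta)$ is dense in $H^p(\Theta)$. Each $f$ in it is the sum in $L^2$ of a series $\sum_ic_ia_i$, where the $a_i$ are $(p,2,L)$-atoms and $\sum_i|c_i|^p\ls\|f\|_{H^p}^p$.
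\end{itemize}
\end{theorem}

In particular, $H^p(\Theta)$ does not depend on which admissible exponents are used in \eqref{shape}. If $g=\sum_ig_i$ in $L^2$, then $M^\circ g\le\sum_iM^\circ g_i$, and hence
\begin{equation}\label{subadd}
\|g\|_{H^p}^p\le\sum_i\|g_i\|_{H^p}^p.
\end{equation}
An operator $T$ on $L^2$ is called {\it bounded on $H^p(\Theta)$} if $\|Tf\|_{H^p}\le C\|f\|_{H^p}$ for $f\in L^2\cap H^p(\Theta)$. It then has a unique bounded extension. Boundedness from $H^p(\Theta)$ to $L^p$ is understood in the same way.

\section{Molecules without Vanishing Moments}\label{s4}

Fix a chain. For $g\in L^2$ define
\[
\tau_j(g):=|\theta_j|^{1/2}\|g\|_{L^2(R_j)},\qquad m_j^d(g):=\max_{|\alpha|\le d}\Big|\int_{\theta_j}gP_{j,\alpha}\Big|,\qquad m_j(g):=m_j^l(g).
\]
Note that $\|g\|_{L^1(R_j)}\le\tau_j(g)$. For a nonnegative sequence $c=(c_j)_{j\ge0}$ let
\[
[c]:=\Big(\sum_{j\ge0}(2^{j\gamma\beta}c_j)^p\Big)^{1/p}.
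\]
Fix $\chi\in C_c^\infty(2\B)$ with $0\le\chi\le1$ and $\chi=1$ on $\B$, and put
\[
\varphi_{j,\alpha}:=P_{j,\alpha}\,\chi(M_j^{-1}(\cdot-z)).
\]
This function is supported in $\theta_{j+1}$ and equals $P_{j,\alpha}$ on $\theta_j$. Therefore
\begin{equation}\label{cut}
\Big|\int_{\theta_j}gP_{j,\alpha}-\langle g,\varphi_{j,\alpha}\rangle\Big|\le2^l\tau_{j+1}(g),\qquad|\alpha|\le l.
\end{equation}

\begin{lemma}\label{lower}
For $g\in L^2$ and $|\alpha|\le l$,
\[
\sum_{j\ge0}\big(|\theta_j|^\beta|\langle g,\varphi_{j,\alpha}\rangle|\big)^p\ls\|g\|_{H^p}^p.
\]
The constant depends on $\Theta$ only through $a_1,\dots,a_6$.
\end{lemma}

\begin{proof}
Let $x\in\theta_j$ and $M=M_{x,t-j\gamma}$. By \eqref{shape}, both $M_j^{-1}M$ and its inverse have norm at most $a_5$. Hence $u\mapsto\varphi_{j,\alpha}(x-Mu)$ is supported in $3a_5\B$, and its derivatives up to order $N_p$ are uniformly bounded. Using it as a test function gives $|\langle g,\varphi_{j,\alpha}\rangle|\ls|\theta_j|M^\circ g(x)$. Raise this to the power $p$, average over $x\in R_j$, and sum in $j$, noting that $1-p=p\beta$.
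\end{proof}

\begin{theorem}\label{mol}
For every chain and every $g\in L^2$,
\[
|\theta_0|^{-\beta}\|g\|_{H^p}+[\tau(g)]\ \sim\ [m(g)]+[\tau(g)].
\]
\end{theorem}

\begin{proof}
Lemma \ref{lower} and \eqref{cut} bound the right side by the left. For the converse, assume that the right side is finite and take $L=N_p\ge l$. We omit $g$ from the notation.

If $l<|\alpha|\le L$ and $i\le j$, then $|P_{j,\alpha}|\ls2^{-(j-i)\gamma a_6(l+1)}$ on $\theta_i$ by \eqref{chain}. Thus
\[
m_j^L\ls m_j+\sum_{i\le j}2^{-(j-i)\gamma a_6(l+1)}\tau_i.
\]
Since $a_6(l+1)>\beta$ and $p\le1$, taking $p$-th powers and summing gives
\begin{equation}\label{Ll}
[m^L]\ls[m]+[\tau].
\end{equation}

Let $\pi_j$ be the orthogonal projection of $g|_{\theta_j}$ onto $\cp_L$ in $L^2(\theta_j)$, extended by zero outside $\theta_j$. Put $\pi_{-1}=0$ and $m^L_{-1}=0$. An element of $\cp_L$ of unit norm in $L^2(\theta_j)$ is a combination of the $P_{j,\alpha}$ with coefficients $O(|\theta_j|^{-1/2})$. Hence $\|\pi_j\|_2\ls|\theta_j|^{-1/2}m_j^L$. The function
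\[
g_j:=g\mathbf1_{R_j}-\pi_j+\pi_{j-1}
\]
is supported in $\theta_j$ and orthogonal to $\cp_L$, and $\|g_j\|_2\ls|\theta_j|^{-1/2}(\tau_j+m_j^L+m_{j-1}^L)$. By Theorem \ref{atomic}(i),
\[
\|g_j\|_{H^p}\ls|\theta_j|^\beta(\tau_j+m_j^L+m_{j-1}^L).
\]
The sequence $m^L$ is bounded by \eqref{Ll}, so $\sum_{j\le J}g_j=g\mathbf1_{\theta_J}-\pi_J\to g$ in $L^2$. Now \eqref{subadd} and \eqref{Ll} complete the proof.
\end{proof}

\section{Variable Anisotropic Singular Integral Operators}\label{s5}

For $s>0$, the norm $\|F\|_{C^s}$ is the largest supremum of the derivatives of $F$ of order at most $s$. If $s$ is not an integer, we add the H\"older seminorms of exponent $s-\lfloor s\rfloor$ of the derivatives of order $\lfloor s\rfloor$.

\begin{definition}\label{vasio}
A bounded operator $T$ on $L^2$ is a {\it VASIO of order $s>0$} if there is a measurable kernel $K$ with the following two properties. First, $Tf(x)=\int K(x,y)f(y)\,dy$ for compactly supported $f\in L^2$ and a.e. $x\notin\supp f$. Second,
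\begin{equation}\label{kernel}
\|K(x,z+M_{z,t}\,\cdot)\|_{C^s(\B)}\le C2^t\qquad\text{whenever }x\notin\theta_{z,t-\gamma}.
\end{equation}
We let $\|T\|_{(s)}$ be the sum of the best constant $C$ and $\|T\|_{L^2\to L^2}$.
\end{definition}

\begin{remark}
For integer $s$ this is the class of \cite[Definition 5.4]{bll}. That definition bounds the derivatives of $u\mapsto K(x,y+M_{y,m}u)$ at $u=0$ by $C2^m$, where $2^{-m}$ is the infimum of the volumes of the ellipsoids of $\Theta$ containing $x$ and $y$. If $x\notin\theta_{z,t-\gamma}$ and $y\in\theta_{z,t}$, then Lemma \ref{nest} gives $x\notin\theta_{y,t}$ and $m\le t+C$. So $\|M_{y,m}^{-1}M_{z,t}\|\ls1$, and \eqref{kernel} follows by the chain rule. For the converse, take $z=y$ and $t=m+C$ in \eqref{kernel}.

For any $s$, the bound \eqref{kernel} can be checked on the smaller ellipsoids $\theta_{y,t+C}$, $y\in\theta_{z,t}$. Hence the class does not depend on the choice of $\gamma$. For $\Theta_A$ and integer $s$ it is the class of \cite{b}, see \cite[Example 5.6]{bll}.
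\end{remark}

For $\theta\in\Theta$ let $\ca(\theta)$ be the set of functions $f$ supported in $\theta$ such that
\[
\|f\|_2\le|\theta|^{-1/2}\qquad\text{and}\qquad\int f(x)x^\alpha\,dx=0\quad\text{for }|\alpha|<s.
\]
Such functions satisfy $\|f\|_1\le1$. The next lemma is \cite[Lemma 5.10]{bll} for real orders.

\begin{lemma}\label{decay}
If $T$ is a VASIO of order $s$ and $f\in\ca(\theta_0)$, then
\[
\tau_j(Tf)\ls\|T\|_{(s)}2^{-j\gamma a_6s}\qquad\text{for all }j\ge0.
\]
\end{lemma}

\begin{proof}
For $j\le1$ use the $L^2$ bound. Let $j\ge2$ and $x\in R_j$. By \eqref{kernel}, the function $F(u)=K(x,z+M_{j-2}u)$ has $C^s(\B)$ norm $\ls\|T\|_{(s)}|\theta_j|^{-1}$. For $y\in\theta_0$, the point $u=M_{j-2}^{-1}(y-z)$ lies in $\B$ and satisfies $|u|\ls2^{-j\gamma a_6}$. The Taylor polynomial of $F$ at $0$ of degree $\lceil s\rceil-1$ integrates to zero against $f$, and the remainder is $\ls\|F\|_{C^s}|u|^s$. Hence $|Tf(x)|\ls\|T\|_{(s)}|\theta_j|^{-1}2^{-j\gamma a_6s}$.
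\end{proof}

\begin{definition}
Let $P$ be a polynomial such that $P\,Tf\in L^1$ for all $\theta\in\Theta$ and $f\in\ca(\theta)$. We set
\[
\langle f,T^*P\rangle:=\int_\rn P\,Tf,\qquad\osc_\theta(T^*P):=\sup_{f\in\ca(\theta)}|\langle f,T^*P\rangle|.
\]
We write $T^*P=0$ if all these numbers vanish.
\end{definition}

This is the meaning of $T^*(x^\alpha)=0$ in \cite[Definition 5.9]{bll}, with $q=2$. When $T^*P$ is represented by a function, $\osc_\theta(T^*P)$ is its mean square distance on $\theta$ from the polynomials of degree less than $s$. By Lemma \ref{decay} and \eqref{chain}, $T^*P$ is defined for all $P\in\cp_l$ if $a_6s>a_4l$.

We can now state the main results. The numbers $\beta$, $l$, and $s_p$ are given by \eqref{param}, and suprema over $(z,t)$ are taken over all chains.

\begin{theorem}\label{main}
Let $0<p\le1$ and let $T$ be a VASIO of order $s>s_p$. Then $T$ is bounded on $H^p(\Theta)$ if and only if
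\begin{equation}\label{global}
\sup_{z,t}\ \sum_{j\ge0}\sum_{|\alpha|\le l}\Big(2^{j\gamma\beta}\osc_{\theta_0}(T^*P_{j,\alpha})\Big)^p<\infty.
\end{equation}
In particular, it is sufficient that $T^*(x^\alpha)=0$ for $|\alpha|\le\beta/a_6$, and it is necessary that $T^*(x^\alpha)=0$ for $|\alpha|\le\beta/a_4$.
\end{theorem}

Since $N_p>\beta/a_6\ge l$ and $a_4\ge a_6$, this contains \cite[Theorem 5.11]{bll}. For less smooth kernels the polynomials have to be truncated.

\begin{theorem}\label{local}
Let $0<p\le1$ and let $T$ be a VASIO of order $s>\beta/a_6$. Then $T$ is bounded on $H^p(\Theta)$ if and only if
\begin{equation}\label{test}
\sup_{z,t}\ \sup_{f\in\ca(\theta_0)}\ \sum_{j\ge0}\sum_{|\alpha|\le l}\Big(2^{j\gamma\beta}\big|\langle f,T^*(P_{j,\alpha}\mathbf1_{\theta_j})\rangle\big|\Big)^p<\infty.
\end{equation}
\end{theorem}

\begin{corollary}\label{conv}
A VASIO of order $s>\beta/a_6$ that commutes with translations is bounded on $H^p(\Theta)$.
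\end{corollary}

Let $A$, $b$, and $\lambda$ be as in Example \ref{exA}, and let $UP:=P\circ A$. Define $V_p$ as the sum of the generalized eigenspaces of $U$, acting on polynomials, for the eigenvalues of modulus at most $b^\beta$. If $A=\diag(\lambda_1,\dots,\lambda_n)$, then $V_p$ is spanned by the monomials $x^\alpha$ with $\prod_i|\lambda_i|^{\alpha_i}\le b^\beta$. This is the notion of homogeneous degree used in \cite{fost}.

\begin{theorem}\label{matrix}
Let $0<p\le1$ and let $T$ be a VASIO for $\Theta_A$ of order $s>\beta\ln b/\ln\lambda$. Then $T^*P$ is defined for $P\in V_p$, and $T$ is bounded on $H^p_A$ if and only if $T^*P=0$ for all $P\in V_p$.
\end{theorem}

In the sharpness statement we assume that
\begin{equation}\label{reduced}
a_4+(n-1)a_6\le1\le a_6+(n-1)a_4.
\end{equation}
Nothing is lost by this. The matrix $M_{y,t+r}^{-1}M_{x,t}$ in \eqref{shape} has determinant of modulus $\sim2^r$, so if \eqref{reduced} fails, then $a_4$ can be lowered or $a_6$ can be raised.

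We call $T$ {\it $N$-cancellative} if its kernel vanishes for $|x-y|>2$ and $\int x^\alpha Tf(x)\,dx=0$ for all $|\alpha|\le N$ and all compactly supported $f\in L^2$. These are integrals of compactly supported functions, so no question of convergence arises.

\begin{theorem}\label{sharp}
Let $0<p<1$, $s>0$, and $N\in\N$.
\begin{itemize}
\item[\rm(i)] Let $0<a_6\le a_4$ satisfy \eqref{reduced}. There is a cover $\Theta$ with these exponents, independent of $p$, $s$, and $N$, with the following property. If $s\le s_p$, then some $N$-cancellative VASIO of order $s$ is unbounded on $H^p(\Theta)$.
\item[\rm(ii)] Let $A$ be any expansive matrix. If $s\le\beta\ln b/\ln\lambda$, then some $N$-cancellative VASIO of order $s$ is unbounded from $H^p_A$ to $L^p$, and hence on $H^p_A$.
\item[\rm(iii)] Let $\Theta$ be any cover. All VASIOs of order $s$ are bounded from $H^p(\Theta)$ to $L^p$ if and only if \eqref{shape} holds with some $a_6>\beta/s$.
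\end{itemize}
\end{theorem}

For $|\alpha|\le N$, the operator in (i) has the same $T^*(x^\alpha)$ as the zero operator. So for $s\le s_p$ no condition on finitely many $T^*(x^\alpha)$ can characterize boundedness on this cover.

\section{Proofs of Theorems \ref{main}, \ref{local}, and \ref{matrix}}\label{s6}

In this section constants may also depend on $\|T\|_{(s)}$.

\begin{proof}[Proof of Theorem \ref{local}]
Let $f\in\ca(\theta_0)$. Since $s>l$, we have $m_j(f)=0$ for all $j$, while $[\tau(f)]\le1$. Theorem \ref{mol} gives $\|f\|_{H^p}\ls|\theta_0|^\beta$. Therefore boundedness of $T$ implies
\begin{equation}\label{onatoms}
\sup_{z,t}\ \sup_{f\in\ca(\theta_0)}|\theta_0|^{-\beta}\|Tf\|_{H^p}<\infty.
\end{equation}
Conversely, take an integer $L\ge\max\{s,N_p\}$. A $(p,2,L)$-atom on $\theta$ belongs to $|\theta|^{-\beta}\ca(\theta)$. Since $T$ is continuous on $L^2$, Theorem \ref{atomic}(ii) and \eqref{subadd} show that \eqref{onatoms} implies boundedness.

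By Lemma \ref{decay} and $a_6s>\beta$, we have $[\tau(Tf)]\ls1$. Hence, by Theorem \ref{mol}, \eqref{onatoms} holds if and only if $[m(Tf)]$ is bounded uniformly in the chain and in $f$. This is \eqref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in\ca(\theta_0)$ and $|\alpha|\le l$. For $i>j$ we have $|P_{j,\alpha}|\ls2^{(i-j)\gamma a_4l}$ on $\theta_i$. Since $a_6s>a_4l$, Lemma \ref{decay} gives
\[
\big|\langle f,T^*P_{j,\alpha}\rangle-\langle f,T^*(P_{j,\alpha}\mathbf1_{\theta_j})\rangle\big|
\ls\sum_{i>j}2^{-i\gamma a_6s}2^{(i-j)\gamma a_4l}\ls2^{-j\gamma a_6s}.
\]
Since also $a_6s>\beta$, Theorem \ref{local} shows that $T$ is bounded if and only if $S(z,t)$ is bounded in $(z,t)$, where
\[
S(z,t):=\sup_{f\in\ca(\theta_0)}\sum_{j\ge0}\sum_{|\alpha|\le l}\big(2^{j\gamma\beta}|\langle f,T^*P_{j,\alpha}\rangle|\big)^p.
\]

Clearly $S(z,t)$ is at most the double sum in \eqref{global}. For the reverse inequality, note that $\ca(\theta_0)$ is the unit ball of a Hilbert space on which the functionals $T^*P$, $P\in\cp_l$, are bounded. Let $f_1,\dots,f_d$ be an orthonormal basis of the orthogonal complement of their common kernel. Then $d\le\dim\cp_l$, and
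\[
\osc_{\theta_0}(T^*P)^2=\sum_{k=1}^d|\langle f_k,T^*P\rangle|^2\qquad\text{for all }P\in\cp_l.
\]
As $p\le2$, the double sum in \eqref{global} is at most $d\,S(z,t)$. This proves the equivalence.

If $T^*(x^\alpha)=0$ for $|\alpha|\le l$, then every term in \eqref{global} vanishes. Finally, assume \eqref{global}, let $|\nu|\le\beta/a_4$, and fix a chain. By \eqref{chain}, $|x^\nu|\le C_{z,t}2^{j\gamma\beta}$ on $\theta_j$. So $x^\nu$ is a combination of the $P_{j,\alpha}$, $|\alpha|\le l$, with coefficients $\ls C_{z,t}2^{j\gamma\beta}$. Hence
\[
\osc_{\theta_0}(T^*x^\nu)\ls C_{z,t}\sum_{|\alpha|\le l}2^{j\gamma\beta}\osc_{\theta_0}(T^*P_{j,\alpha}),
\]
and the right side tends to $0$ as $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conv}]
Let $|\alpha|\le l$ and $F(u)=(T^*\varphi_{j,\alpha})(z+M_ju)$. Since $T^*$ commutes with derivatives,
\[
\|\partial^\nu F\|_2\le\|T\|_{L^2\to L^2}\|\partial^\nu(u^\alpha\chi)\|_2\qquad\text{for every }\nu.
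\]
The Sobolev embedding gives $\|F\|_{C^s}\ls1$. Taylor's formula, as in Lemma \ref{decay}, yields $|\langle Tf,\varphi_{j,\alpha}\rangle|\ls2^{-j\gamma a_6s}$ for $f\in\ca(\theta_0)$. By \eqref{cut} and Lemma \ref{decay}, $m_j(Tf)\ls2^{-j\gamma a_6s}$. Hence \eqref{test} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrix}]
Choose $a_6<\log_b\lambda$ with $a_6s>\beta$. Let $w_1,\dots,w_n$ be a basis of complex linear forms consisting of generalized eigenvectors of $U$. Their eigenvalues $\lambda_1,\dots,\lambda_n$ are those of $A$. Since $U$ is multiplicative, the Jordan decomposition of $A$ shows that $w^\alpha$ is a generalized eigenvector with eigenvalue $\prod_i\lambda_i^{\alpha_i}$. Thus $V_p$ is spanned by the $w^\alpha$ with $\prod_i|\lambda_i|^{\alpha_i}\le b^\beta$. It follows that $V_p\subset\cp_l$, and that $V_p$ is invariant under translations and under $U^{\pm1}$.

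Write $\cp_l=V_p\oplus W$, where $W$ is spanned by the remaining $w^\alpha$ with $|\alpha|\le l$. Choose $\eta\in(\beta,a_6s)$ so that the eigenvalues of $U$ on $W$ have modulus greater than $b^\eta$. With $\|Q\|=\sup_{\B}|Q|$, we have for $k\ge0$
\[
\|U^kQ\|\ls b^{k\eta}\|Q\|\quad(Q\in V_p),\qquad\|U^{-k}Q\|\ls b^{-k\eta}\|Q\|\quad(Q\in W).
\]

In a chain, $M_j=A^{k_j}$ with $k_j$ nondecreasing and $b^{k_j-k_0}\sim2^{j\gamma}$. Put $Q_j(x)=Q(M_j^{-1}(x-z))$, so that $\sup_{\theta_i}|Q_j|=\|U^{k_i-k_j}Q\|$. Let $g=Tf$ with $f\in\ca(\theta_0)$, and let $\|Q\|\le1$. By Lemma \ref{decay},
\begin{align}
\int_{\rn\setminus\theta_j}|gQ_j|&\ls\sum_{i>j}2^{-i\gamma a_6s}2^{(i-j)\gamma\eta}\ls2^{-j\gamma a_6s}&&\text{if }Q\in V_p,\label{V}\\
\int_{\theta_j}|gQ_j|&\ls\sum_{i\le j}2^{-i\gamma a_6s}2^{-(j-i)\gamma\eta}\ls2^{-j\gamma\eta}&&\text{if }Q\in W.\label{W}
\end{align}
The map $Q\mapsto Q_j$ is a bijection of $V_p$, so \eqref{V} shows that $T^*$ is defined on $V_p$.

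Suppose that $T^*=0$ on $V_p$. For $Q\in V_p$ we then have $\int_{\theta_j}gQ_j=-\int_{\rn\setminus\theta_j}gQ_j$. Splitting each monomial into its components in $V_p$ and $W$, we get $m_j(g)\ls2^{-j\gamma\eta}$ from \eqref{V} and \eqref{W}. Hence \eqref{test} holds and $T$ is bounded.

Conversely, suppose that $T$ is bounded. Then $2^{j\gamma\beta}m_j(g)\to0$ by Theorem \ref{local}. Define a functional on $V_p$ by $\mu(Q)=\int gQ_0$. Since $Q_j=(U^{k_0-k_j}Q)_0$, estimate \eqref{V} gives
\[
|\mu(U^{k_0-k_j}Q)|\ls\big(m_j(g)+2^{-j\gamma a_6s}\big)\|Q\|,\qquad Q\in V_p.
\]
Let $E$ be the transpose of $b^\beta U^{-1}|_{V_p}$. We have shown that $E^{k_j-k_0}\mu\to0$. The sequence $k_j$ has bounded gaps, so $E^k\mu\to0$ as $k\to\infty$. The functionals with this property form an $E$-invariant subspace. It contains no eigenvector, because all eigenvalues of $E$ have modulus at least $1$. Hence it is trivial and $\mu=0$. Thus $T^*=0$ on $V_p$.
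\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s7}

We construct operators with bounded $\|\cdot\|_{(s)}$ norms and large norms on $H^p(\Theta)$. The first lemma turns such a sequence into a single example.

\begin{lemma}\label{baire}
Let $X$ be $L^p$ or $H^p(\Theta)$. Suppose that $\|T_k\|_{(s)}\ls1$, $f_k\in L^2$, $\|f_k\|_{H^p}\ls1$, and $\|T_kf_k\|_X\to\infty$. Then for some $\epsilon\in\ell^1$ the operator $T_\epsilon=\sum_k\epsilon_kT_k$ is a VASIO of order $s$ that is unbounded from $H^p(\Theta)$ to $X$. If every $T_k$ is $N$-cancellative, so is $T_\epsilon$.
\end{lemma}

\begin{proof}
The series converges in $\|\cdot\|_{(s)}$. For compactly supported $f$, in the cancellative case all $T_kf$ are supported in one compact set, so the moments pass to the limit.

Let $\Phi(\epsilon)=\sup_k\|T_\epsilon f_k\|_X^p$. This function is subadditive and $p$-homogeneous on $\ell^1$. It is lower semicontinuous by Fatou's lemma, since $T_\epsilon f_k\in L^2$ depends continuously on $\epsilon$. If $\Phi$ were finite everywhere, Baire's theorem would make it bounded on the unit ball. But it is unbounded on the standard unit vectors.
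\end{proof}

\begin{lemma}\label{blocks}
Let $K=\sum_jK_j$ be a finite sum, and let $t_j$ be real numbers with $|t_i-t_j|\ge1$ for $i\ne j$. Suppose that for all $j$ and $x$, either $K_j(x,\cdot)=0$, or there is $w$ such that $\theta_{w,t_j}$ contains both $x$ and $\supp K_j(x,\cdot)$, and
\[
\|K_j(x,w+M_{w,t_j}\cdot)\|_{C^s(\rn)}\ls2^{t_j}.
\]
Then $K$ satisfies \eqref{kernel} with a constant independent of the number of terms.
\end{lemma}

\begin{proof}
Let $x\notin\theta_{z,t-\gamma}$ and suppose that $K_j(x,\cdot)$ does not vanish identically on $\theta_{z,t}$. Then $\theta_{w,t_j}$ meets $\theta_{z,t}$. We must have $t_j<t$, since otherwise Lemma \ref{nest} would give $x\in\theta_{z,t-\gamma}$. Hence $\|M_{w,t_j}^{-1}M_{z,t}\|\le a_5$, and $K_j$ contributes $O(2^{t_j})$ to \eqref{kernel}. Finally, $\sum_{t_j<t}2^{t_j}\ls2^t$.
\end{proof}

We shall use the bound $\|F(u)e^{\ii\zeta\cdot u}\|_{C^s}\le C_F(1+|\zeta|)^s$ for $F\in C_c^\infty$. Fix a nonzero, nonnegative, radial $\psi\in C_c^\infty(\B)$ and let $a^\circ=\Delta^{N_p}\psi$. Then $a^\circ$ is orthogonal to $\cp_{N_p}$. Since $\cos(\omega\cdot u)>0$ for $u\in\B$ and $|\omega|=1$, there is $c_0\ne0$ such that
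\begin{equation}\label{c0}
\int a^\circ(u)e^{\ii\omega\cdot u}\,du=c_0\qquad\text{for every unit vector }\omega.
\end{equation}

\begin{lemma}\label{rank}
For every chain and every $J\in\N$ there are an operator $T$ and a function $f\in L^2$ with the following properties. The kernel of $T$ is in $C_c^\infty(\theta_J\times\theta_J)$, and the range of $T$ is orthogonal to $\cp_N$. Moreover, $\|T\|_{(s)}\ls1$, $\|f\|_{H^p}\ls1$, and
\begin{equation}\label{sum}
\|Tf\|_p^p\sim\sum_{j=1}^J\big(2^{j\gamma\beta}\|M_j^{-1}M_0\|^s\big)^p.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_j=\|M_j^{-1}M_0\|\le1$. Using a top singular vector of $(M_j^{-1}M_0)^\top$, choose $\xi_j\in\rn$ with $|M_0^\top\xi_j|=1$ and $|M_j^\top\xi_j|=1/\sigma_j$. Fix a nonzero $h\in C_c^\infty(\{1/2<|u|<1\})$ orthogonal to $\cp_N$. The function $h_j=|\theta_j|^{-1}h(M_j^{-1}(\cdot-z))$ is supported in $R_j$. Let $T$ have kernel $\sum_{j=1}^JK_j$, where
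\[
K_j(x,y)=\sigma_j^s\,h_j(x)\,\chi(2M_j^{-1}(y-z))\,e^{\ii\xi_j\cdot(y-z)}.
\]
We have $\|K_j(x,z+M_j\cdot)\|_{C^s}\ls\sigma_j^s|\theta_j|^{-1}(1+1/\sigma_j)^s\ls|\theta_j|^{-1}$, so Lemma \ref{blocks} gives \eqref{kernel}. The Hilbert-Schmidt norm of $K_j$ is $\ls\sigma_j^s$, which is summable by \eqref{chain}. Thus $\|T\|_{(s)}\ls1$.

The function $f=|\theta_0|^{-1/p}a^\circ(M_0^{-1}(\cdot-z))$ is a fixed multiple of a $(p,2,N_p)$-atom. The cutoff in $K_j$ equals $1$ on $\theta_0$, so \eqref{c0} gives
\[
Tf=c_0|\B|^{-1}|\theta_0|^{-\beta}\sum_{j=1}^J\sigma_j^sh_j.
\]
The $h_j$ have disjoint supports and $\|h_j\|_p\sim|\theta_j|^\beta$. This proves \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
The spectral radius gives $\|A^{-k}\|\ge\lambda^{-k}$. Hence $\|M_j^{-1}M_0\|\gtrsim2^{-j\gamma\log_b\lambda}$, and the sum in \eqref{sum} is $\gtrsim J$. For each $J$, take $z=0$ and $t$ so large that $\theta_J\subset\B$. The operators of Lemma \ref{rank} are then $N$-cancellative, and Lemma \ref{baire} applies.
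\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(iii)]
Sufficiency is \cite[Theorem 5.12]{bll} for integer $s$. For real $s$ it follows in the same way from Lemma \ref{decay}, Theorem \ref{atomic}(ii), and the H\"older bound $\|g\|_p\le(\sum_j(|\theta_j|^\beta\tau_j(g))^p)^{1/p}$.

For necessity we use an argument of Datko \cite{datko} from stability theory. Let $d_j(z,t)$ be the $j$-th term of the sum in \eqref{sum}. By Lemmas \ref{baire} and \ref{rank}, there is $C$ such that $\sum_{j\ge1}d_j(z,t)\le C$ for all $(z,t)$. Also,
\[
d_j(z,t)\le d_i(z,t)\,d_{j-i}(z,t-i\gamma)\qquad\text{for }0<i<j.
\]
Summing over $i$ gives $(j-1)d_j\le C^2$. So there is $j_0$ with $d_{j_0}(z,t)\le1/2$ for all $(z,t)$. Iterating, we obtain
\[
\|M_{z,t-r}^{-1}M_{z,t}\|\ls2^{-ar}\quad\text{for }r\ge0,\qquad\text{where }a=\frac\beta s+\frac1{psj_0\gamma}.
\]
If $\theta_{x,t}$ meets $\theta_{y,t+r}$, it also meets $\theta_{y,t-\gamma}$. Hence
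\[
\|M_{x,t}^{-1}M_{y,t+r}\|\le\|M_{x,t}^{-1}M_{y,t-\gamma}\|\,\|M_{y,t-\gamma}^{-1}M_{y,t+r}\|\ls2^{-ar}.
\]
Thus \eqref{shape} holds with $a$ in place of $a_6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
If $n=1$, then $a_4=a_6=1$ and $s_p=\beta$, so part (ii) applies with $A=2$. Let $n\ge2$.

{\it Step 1: the cover.} By \eqref{reduced} there are $c_3,\dots,c_n\in[a_6,a_4]$ with $a_4+a_6+c_3+\dots+c_n=1$. Put $I_k=2^{k^2}$, and choose $t_k$ so that the intervals $[t_k-k-I_k,t_k]$, $k\in\N$, are disjoint subsets of $[0,\infty)$. Define
\[
e(w)=\begin{cases}(a_4,a_6,c_3,\dots,c_n)&\text{if }w\in[t_k-k-I_k,\,t_k-k)\text{ for some }k,\\
(a_6,a_4,c_3,\dots,c_n)&\text{otherwise.}\end{cases}
\]
Let $M_{x,t}=M(t)$ be the diagonal matrix with entries $2^{-\int_0^te_i(w)\,dw}$. Then $\det M(t)=2^{-t}$, and \eqref{shape} holds with $a_3=a_5=1$. Moreover, $\theta_{0,t}\subset\B$ for $t\ge0$.

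{\it Step 2: the case $s\le\beta/a_6$.} Take the chain starting at $(0,t_k)$ and $J=\lfloor k/\gamma\rfloor$. Then $\theta_J\subset\B$, and $\|M_j^{-1}M_0\|=2^{-j\gamma a_6}$ for $j\le J$. The sum in \eqref{sum} is at least $J$. Lemmas \ref{rank} and \ref{baire} give the required operator.

{\it Step 3: the operators when $a_6s\le a_4l$.} This is the remaining case. Fix an integer $k\ge a_4s$. We change variables by $M(t_k)$ and shift the scale by $t_k$. The map $f\mapsto2^{-t_k/p}f(M(t_k)\,\cdot)$ is an isometry between the Hardy spaces of the old and new covers. It preserves atoms, and conjugation by it preserves $\|T\|_{(s)}$. The new cover has the same parameters, and its matrix at scale $-r$ is
\[
D_r=M(t_k)^{-1}M(t_k-r)=\diag(X_r,Y_r,\dots),\qquad\det D_r=2^r.
\]
Here $X_r=2^{a_6r}$ for $0\le r\le k$, while
\[
X_r=2^{a_6k+a_4(r-k)},\qquad Y_r=2^{a_4k+a_6(r-k)}\qquad\text{for }k\le r\le k+I_k.
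\]
In the latter range, $a_6s\le a_4l$ implies
\begin{equation}\label{key}
X_r^{-l}Y_r^s=2^{k(a_4s-a_6l)}\,2^{(r-k)(a_6s-a_4l)}\le2^{ka_4s}\le I_k.
\end{equation}

Fix $\phi\in C_c^\infty(\B)$ with $\int\phi=1$ and $\int x^\alpha\phi=0$ for $1\le|\alpha|\le N$. Put $\phi_r=2^{-r}\phi(D_r^{-1}\cdot)$ and define
\[
\Psi=\partial_1^l\Big(\phi-\frac1{I_k}\sum_{r=k+1}^{k+I_k}\phi_r\Big),\qquad T_kf(x)=\int\Psi(x-y)\,e^{\ii y_2}f(y)\,dy.
\]
All $\phi_r$ have the same moments as $\phi$ up to order $N$, so $\Psi$ is orthogonal to $\cp_N$. In the original variables the kernel vanishes for $|x-y|\ge1$, because $t_k-r\ge0$. Hence $T_k$ is $N$-cancellative there.

Since $X_r\ge1$, we have $\|T_k\|_{L^2\to L^2}\le\|\Psi\|_1\le2\|\partial_1^l\phi\|_1$. As a function of $y$, the $r$-th term of the kernel is supported in $\theta_{x,-r}$. At $y=x+D_ru$ it equals, up to a factor of modulus one,
\[
I_k^{-1}X_r^{-l}2^{-r}(\partial_1^l\phi)(-u)\,e^{\ii Y_ru_2}.
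\]
By \eqref{key}, this function of $u$ has $C^s$ norm $\ls2^{-r}$. The term coming from $\phi$ satisfies the same bound with $r=0$. Lemma \ref{blocks} now gives $\|T_k\|_{(s)}\ls1$, uniformly in $k$.

{\it Step 4: the lower bound.} In the new variables $a^\circ$ is a fixed multiple of an atom on $\theta_{0,0}=\B$. Let $F(y)=e^{\ii y_2}a^\circ(y)$, so that $\int F=c_0$. Write $T_ka^\circ=g'-g''$, where
\[
g'=\partial_1^l(\phi*F),\qquad g''=\frac1{I_k}\sum_{r=k+1}^{k+I_k}(\partial_1^l\phi_r)*F.
\]
Then $g'$ is supported in $2\B$, and $\|g''\|_\infty\ls2^{-k}X_k^{-l}$.

Use the chain starting at $(0,0)$. Let $\alpha=(l,0,\dots,0)$ and $1\le j\le k/(2\gamma)$. On $2\B\subset\theta_j$ we have $\varphi_{j,\alpha}(x)=(x_1/X_{j\gamma})^l$. Integration by parts gives
\[
\langle g',\varphi_{j,\alpha}\rangle=(-1)^l\,l!\,c_0\,X_{j\gamma}^{-l}.
\]
On the other hand, $\|\varphi_{j,\alpha}\|_1\ls2^{j\gamma}$, so
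\[
|\langle g'',\varphi_{j,\alpha}\rangle|\ls2^{j\gamma-k}X_k^{-l}\le2^{-k/2}X_{j\gamma}^{-l}.
\]
For large $k$ we conclude that $|\langle T_ka^\circ,\varphi_{j,\alpha}\rangle|\gtrsim2^{-j\gamma a_6l}$. Since $a_6l\le\beta$, Lemma \ref{lower} yields
\[
\|T_ka^\circ\|_{H^p}^p\gtrsim\sum_{1\le j\le k/(2\gamma)}2^{j\gamma p(\beta-a_6l)}\gtrsim k.
\]
Returning to the original variables and applying Lemma \ref{baire} with $X=H^p(\Theta)$ completes the proof.
\end{proof}

\end{document}
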